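\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}

\title{Depth Bounds on Sorting Networks by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Ehlers and M\"uller proved that the optimal depth of a sorting network on $17$ channels is $10$, at a cost of about $320$ CPU days for the lower bound.
We look for a simpler proof and succeed only in part.
A short colouring argument shows that $n\ge3$ channels need at least two more layers than $\lceil n/2\rceil$ channels.
This leads to computer-free proofs that $9$, $17$, and $25$ channels need at least $7$, $9$, and $10$ layers, respectively.
Together with earlier results of Bundala and Z\'avodn\'y, it gives the bound $10$ for all $n\ge21$, and it raises the lower bound for $25$ to $32$ channels from $10$ to $11$.
For $17$ channels we reach the bound $10$ for two standard prefixes, but not in general.
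\end{abstract}

\section{Introduction}

A sorting network orders its inputs by a fixed sequence of comparisons, arranged in parallel layers.
We write $T(n)$ for the least number of layers that suffices for $n$ inputs.
Only a few values of $T$ are known, and beyond eight inputs they were established by computer search.

The values for $n\le8$ go back to Floyd and Knuth~\cite[Sect.~5.3.4]{Knuth}.
Parberry~\cite{Parberry} proved $T(9)=T(10)=7$ with $200$ hours on a supercomputer.
Bundala and Z\'avodn\'y~\cite{BZ} used a SAT solver to show that $T(11)=T(12)=8$ and $T(13)=\dots=T(16)=9$.
Ehlers and M\"uller~\cite{EM} then proved $T(17)=10$ by exhibiting a network with ten layers and refuting one formula for each of $609$ two-layer prefixes.
The simplest proof we know is this one, in its journal form~\cite{CCEMS}.
In the recent table of Wang~\cite{Wang}, it also supplies the lower bound for every $n$ from $18$ to $32$.

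For large $n$, Kahale et al.~\cite{Kahale} proved $T(n)\ge(c-o(1))\log_2n$ with $c\approx3.27$.
This is asymptotically stronger than the bounds below, but our concern is with small $n$.

We prove that $T(n)\ge T(\lceil n/2\rceil)+2$ for $n\ge3$.
To our knowledge this recurrence is new, although its ingredients are not.
Pruning a network by fixing inputs to $\pm\infty$ is classical, see Van Voorhis~\cite{VV}, and it also underlies the subnetwork optimization of~\cite{BZ,EM}.
Input patterns and non-colliding sets are due to Plaxton and Suel~\cite{PS}.
Codish, Cruz-Filipe, and Schneider-Kamp~\cite{CCS} described two-layer prefixes by paths and cycles in order to enumerate them.
We use that structure to treat all prefixes at once.

\emph{We do not obtain a new proof of the full theorem of Ehlers and M\"uller.}
Their bound $T(n)\ge10$ is proved here by hand for $n\ge25$, and deduced from~\cite{BZ} for $n\ge21$.
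For $17\le n\le20$ our general bound is one layer short, and we do not revisit their construction with ten layers.
Table~\ref{tbl:bounds} compares our bounds with the known ones.

\begin{table}[h]
\caption{Lower bounds on the depth of sorting networks for up to $32$ inputs.}
\label{tbl:bounds}
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{r|ccccccccc}
\toprule
Inputs & 3--4 & 5--6 & 7--8 & 9--10 & 11--12 & 13--16 & 17--20 & 21--24 & 25--32\\
\midrule
Known & 3 & 5 & 6 & 7 & 8 & 9 & 10 & 10 & 10\\
Here, by hand & 3 & 5 & 6 & 7 & 7 & 8 & 9 & 9 & 10\\
Here, with~\cite{BZ} & 3 & 5 & 6 & 7 & 8 & 9 & 9 & 10 & \textbf{11}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

A \emph{comparator} $(i,j)$, where $i<j$, puts the smaller of the values on channels $i$ and $j$ on channel $i$, and the larger on channel $j$.
A \emph{layer} is a possibly empty set of comparators on pairwise disjoint channels, and a \emph{network} is a sequence of layers.
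Since $\min$ and $\max$ commute with nondecreasing maps, so does every network.

A \emph{pattern} is an input over the ordered alphabet $0<*<1$.
A \emph{collision} of a pattern is a comparator that receives two stars when the network is run on it.
An \emph{instance} of a pattern is obtained by replacing each $0$ by $-\infty$, each $1$ by $+\infty$, and each star by an arbitrary real number.
Sending all reals to $*$ is a nondecreasing map.
Hence, after each layer, the reals of any instance occupy exactly the channels on which the pattern has its stars.

We recall how a pattern yields a smaller sorting network.
Suppose that $C$ sorts all instances of a pattern $p$ with $k$ stars, and label these stars $1,\dots,k$.
A star keeps its label as long as it does not collide.
When the labels $\alpha<\beta$ collide, the minimum output receives the label $\alpha$ and the maximum output the label $\beta$.
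Let $C_p$ be the network on $k$ channels that has the comparator $(\alpha,\beta)$ in layer $t$ whenever these labels collide in layer $t$ of $C$.

By induction on the layers, channel $\alpha$ of $C_p$ carries the same number as the star labelled $\alpha$ in $C$.
The final positions of the labels depend only on $p$.
As $C$ sorts all instances, there is a fixed permutation $\pi$ such that $C_p$ always puts its $r$-th smallest input on channel $\pi(r)$.
But $C_p$ leaves an increasing input unchanged, so $\pi$ is the identity.
This proves the following standard fact.

\begin{lemma}\label{lem:prune}
Let $C$ sort all instances of a pattern $p$ with $k\ge2$ stars.
Then $C_p$ is a sorting network on $k$ channels, with one comparator for each collision of $p$, in the same layer.
In particular, if $p$ has no collision in the first $t$ layers, then $C$ has at least $t+T(k)$ layers.
\end{lemma}

Taking a pattern with a single $0$ and stars elsewhere shows that $T$ is nondecreasing.

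\section{Pruning Techniques}

In this section we first remove two layers from an arbitrary network.
The other two subsections contain the refinement that is needed for seven channels.

\subsection{Removing two layers}

Consider the first two layers of a network on $n$ channels.
Form the multigraph whose vertices are the channels and whose edges are the comparators of these layers.
Each layer is a matching, so every cycle alternates between the two layers and has even length.
The multigraph therefore has a proper $2$-colouring.
Let $I$ be a colour class with $|I|\ge\lceil n/2\rceil$.

We define a pattern $p$ whose stars are on the channels in $I$.
Every comparator $(i,j)$ of the first layer has exactly one end in $I$, and we set
\[
(p_i,p_j)=
\begin{cases}
(*,1)&\text{if } i\in I,\\
(0,*)&\text{if } j\in I.
\end{cases}
\]
A channel that is unused in the first layer receives $*$ if it lies in $I$, and $0$ otherwise.
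For example, for the layers $\{(1,2),(3,4)\}$ and $\{(1,3),(2,4)\}$ on five channels we may take $I=\{2,3,5\}$ and $p=(0,*,*,1,*)$.

The first layer leaves $p$ unchanged, so the stars enter both layers on the channels in $I$.
No comparator of either layer has both ends in $I$.
Hence there is no collision, and we have shown:

\begin{lemma}\label{lem:two}
Every network on $n$ channels admits a pattern with at least $\lceil n/2\rceil$ stars and no collision in the first two layers.
\end{lemma}

Lemma~\ref{lem:prune} and the monotonicity of $T$ now give our main tool.

\begin{theorem}\label{thm:half}
For all $n\ge3$ we have $T(n)\ge T(\lceil n/2\rceil)+2$.
\end{theorem}

Since $T(2)=1$, it follows that $T(3)\ge3$ and $T(5)\ge5$.

\subsection{Keeping one more input}

Let $p$ have no collision in the first $t$ layers, and let $q$ arise from $p$ by changing one $0$ into a star.
To compare the two, put a new symbol $z$ with $0<z<*$ in that position and run the network on the resulting input.
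Identifying $z$ with $0$ gives the run on $p$, and identifying $z$ with $*$ gives the run on $q$.

Thus a collision of $q$ is a comparator that receives either two stars, or $z$ and a star.
The first kind is a collision of $p$, and the second kind occurs at most once per layer.
Changing a $1$ into a star is symmetric, so we obtain:

\begin{lemma}\label{lem:more}
If a pattern has no collision in the first $t$ layers, then after changing one further entry into a star it has at most one collision in each of these layers.
\end{lemma}

\subsection{The last three layers on five channels}

Next we show that a sorting network on five channels has at least three comparators before its last three layers.
This follows from the classical fact that five channels need nine comparators~\cite[Sect.~5.3.4]{Knuth}.
We give a direct argument, so that our bounds depend on no enumeration.

Suppose that at most two comparators precede the last three layers.
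If they could be replaced by a single layer, we would have $T(5)\le4$.
So there are two of them, and they share exactly one channel.
Reversing the order of the values and the numbering of the channels exchanges minimum and maximum.
We may therefore assume that the second comparator receives the minimum output of the first.

The two comparators involve three channels.
They put the least of their three values on one of them, $a$, and can leave the other two values in either order on the other two, $b$ and $c$.
Call the untouched channels $x$ and $y$.
Then the last three layers sort every vector $v$ with $v_a\le v_b$ and $v_a\le v_c$.
Let $L$ be the first of these layers.
There are three cases.

\medskip\noindent\emph{Case 1: $L$ has at most one comparator within $\{b,c,x,y\}$.}
Put $0$ on $a$.
Put $1$ on one end of that comparator, or on $b$ if there is none, and put stars on the other three channels.
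The last three layers sort all instances of this pattern, and it has no collision in $L$.
By Lemma~\ref{lem:prune}, $T(3)\le2$, which is false.

\medskip\noindent\emph{Case 2: $L$ matches $b$ and $c$ with $x$ and $y$.}
Put $1$ on $b$ and $c$, and stars on $a$, $x$, and $y$.
Again all instances are sorted and there is no collision in $L$, so we get the same contradiction.

\medskip\noindent\emph{Case 3: $L$ compares $b$ with $c$ and $x$ with $y$.}
Name the channels so that $b$ and $x$ are the minimum outputs.
The last two layers then sort every $v$ with $v_a\le v_b\le v_c$ and $v_x\le v_y$.
We claim that the penultimate layer compares $x$ with $b$.

Suppose that it does not, and put $+\infty$ on $y$.
If that layer compares $x$ with $a$, put $-\infty$ on $a$, and otherwise put $+\infty$ on $c$.
The three remaining channels hold an ordered pair and the value on $x$, and the penultimate layer compares $x$ with neither member of the pair.
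Assign the numbers $1,2,3$ to these channels in the three admissible ways, one for each value on $x$.
They reach the last layer in three different arrangements on the same three channels.
This layer contains at most one comparator within these channels, so it sorts at most two of the arrangements.
This proves the claim.

Putting $-\infty$ on $x$ and exchanging the roles of $x$ and $y$ shows in the same way that the penultimate layer compares $y$ with $b$.
But $b$ can be used only once in a layer.

\medskip
All three cases are impossible, which proves:

\begin{lemma}\label{lem:five}
Every sorting network on five channels has at least three comparators before its last three layers.
\end{lemma}

\section{Deriving lower bounds}

Suppose that a network with five layers sorts seven channels.
Lemma~\ref{lem:two} provides a pattern with at least four stars and no collision in the first two layers.
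It has exactly four stars, since otherwise Lemma~\ref{lem:prune} would give $T(5)\le3$.
By Lemma~\ref{lem:more}, a fifth star creates at most two collisions in these layers.
The pruned network then contradicts Lemma~\ref{lem:five}.
Hence $T(7)\ge6$.

Theorem~\ref{thm:half} states that $T(2m+1)\ge T(m+1)+2$ for $m\ge1$.
Applying it repeatedly to $T(3)\ge3$ and to $T(7)\ge6$, we conclude without any computation:

\begin{theorem}\label{thm:hand}
For all $k\ge1$ we have $T(2^k+1)\ge2k+1$ and $T(3\cdot2^k+1)\ge2k+4$.
In particular, $T(9)\ge7$, $T(17)\ge9$, and $T(n)\ge10$ for all $n\ge25$.
\end{theorem}

These bounds match the networks in~\cite{Knuth} for all $3\le n\le10$.
Thus Parberry's theorem needs no search, and its lower bound follows from Theorem~\ref{thm:half} alone.

The recurrence can also start from computed values.
Bundala and Z\'avodn\'y~\cite{BZ} proved $T(11)\ge8$ and $T(13)\ge9$, and the running times reported for these two bounds in~\cite{CCEMS} are about $15$ minutes and $11$ hours.
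From them, and independently of~\cite{EM}, we obtain:

\begin{theorem}\label{thm:bz}
Sorting networks need at least $10$ layers for $n\ge21$ channels and at least $11$ layers for $n\ge25$ channels.
More generally, $T(3\cdot2^k+1)\ge2k+5$ for all $k\ge2$.
\end{theorem}

Starting instead from the value $T(17)=10$ of~\cite{EM} gives $T(33)\ge12$.

\section{Seventeen channels}

\subsection{Two standard prefixes}

In this subsection the channels are numbered $0,\dots,16$.
We consider two prefixes of four layers, neither of which uses channel $16$.
The remaining layers are arbitrary.

The \emph{Green filter} compares, in layer $t$, those channels among $0,\dots,15$ whose binary expansions differ exactly in the $t$-th bit.
It arranges the values as a Boolean cube, as explained by Sergeev~\cite{Sergeev}.
Give such a channel the symbol $0$, $*$, or $1$ according to whether its binary expansion has fewer than two, exactly two, or more than two ones.
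Put a further star on channel $16$.

Each comparator of the filter joins a channel with $w$ ones to a later channel with $w+1$ ones.
So the pattern never changes, and it has no collision in the first four layers.
It has $\binom42+1=7$ stars.
By Lemma~\ref{lem:prune}, any sorting network with this prefix has at least $4+T(7)\ge10$ layers.

The second prefix consists of the first four layers of Batcher's odd-even mergesort~\cite{Batcher} on the channels $0,\dots,15$.
Its first three layers sort four consecutive blocks of four channels separately.
Its fourth layer compares corresponding channels of the first and second block, and likewise of the third and fourth.
We use the pattern
\[
p=(0,0,*,*,\quad *,*,1,1,\quad 0,0,*,*,\quad *,*,1,1,\quad *),
\]
which has nine stars.

Every block of $p$ is sorted, so the first three layers do not change $p$, and their collisions involve only the two stars of a single block.
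In the fourth layer, every comparator receives $(0,*)$ or $(*,1)$.
Let $C$ be a sorting network with $d$ layers and this prefix.
The first four layers of $C_p$ then contain only comparators on four disjoint pairs of channels.
Repeating such a comparator has no effect, so these layers can be replaced by a single one.
Hence $d-3\ge T(9)\ge7$.

Together, the two arguments show:

\begin{theorem}\label{thm:prefix}
A sorting network on $17$ channels has at least $10$ layers if its first four layers are those of the Green filter or of the odd-even mergesort on $16$ of its channels.
\end{theorem}

\subsection{The remaining gap}

Halving alone cannot give $T(17)\ge10$.
If the first layer has eight comparators, then at most nine stars avoid a collision there, and nine channels can be sorted by the seven layers that remain after the second.
Theorem~\ref{thm:prefix} gains the missing layer by looking four layers ahead, and we have not been able to do this for an arbitrary prefix.
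For general networks on $17$ to $20$ channels, the exclusion of depth $9$ therefore still rests on the computation in~\cite{EM,CCEMS}.

\end{document}
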